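\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\B}{\mathsf B}
\newcommand{\e}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Om}[2]{\Omega^{#1|#2}}
\newcommand{\OI}[2]{\Omega_{\mathrm I}^{#1|#2}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\qed}{{$\quad\Box$}\par\medskip}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Invariant Operators on Supermanifold Forms.\\ A Complete List.}
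\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all linear operators between spaces of stable $r|s$-forms on a supermanifold $M^{n|m}$, $m\ge1$, that commute with Lie derivatives. All degrees and both kinds of forms are allowed, and neither locality nor continuity is assumed. Outside dimensions $0|2$ and $1|2$, every such operator is made from Voronov's differential, the Berezin integral and explicit algebraic operators that change $s$. In particular, invariance determines the differential up to a factor. In the two exceptional dimensions the Hilbert transform supplies another invariant operator of degree $1|0$. For forms of the second kind we also find a basis of all multilinear operations that commute with pull-backs.
\end{abstract}

\section*{Introduction}

By a theorem of Palais~\cite{palais}, the exterior differential on an ordinary manifold is singled out by its invariance. A supermanifold $M^{n|m}$ carries many de~Rham complexes. Extending the theory of Voronov and Zorich~\cite{vz,git}, Voronov~\cite{dual} constructed, for each $0\le s\le m$, two kinds of complexes of ``stable $r|s$-forms'', $r\in\mathbb Z$. His main theorem \cite[Theorem~3.2]{dual} states that the differential is independent of coordinates, has square zero and respects stabilization. A Cartan calculus was added in~\cite{cartan}. These results do not say whether the differential is the only invariant operator, whether the complexes with different $s$ are related, or whether stable forms can be multiplied.

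We answer these questions by proving a converse to Voronov's theorem. Theorem~\ref{main} lists all invariant linear operators between stable forms on a given supermanifold. Besides the differential and the integral there are algebraic operators; for the second kind their degrees are multiples of $2|2$. The differential turns out to be unique, with exactly three exceptions, which occur in dimensions $0|2$ and $1|2$. Theorem~\ref{multi} lists all natural multilinear operations on forms of the second kind. Among them is a unique exterior product of an $r|s$-form and an $r'|s'$-form for odd $s$ and $s'$.

The closest earlier result is due to Bernstein and Leites~\cite{bl}, who extended the work of Rudakov~\cite{rud} and classified invariant differential operators on tensor fields with irreducible finite-dimensional fibres. This concerns $s=0$ and $s=m$. Certain infinite-dimensional fibres were treated by Leites, Kochetkov and Weintrob~\cite{lkw}; see the survey~\cite{gls}, and~\cite{clx} for weight modules built from the Weyl superalgebra. For $0<s<m$ the fibres are spaces of smooth functions, which are not weight modules and may be reducible, so these results do not apply. The picture changing operators of Belopolsky~\cite{bel} alter $s$, but they depend on an odd vector field. For multilinear operations on ordinary manifolds see \v Cap and Slov\'ak~\cite{cs} and Navarro and Sancho~\cite{ns}.

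(Our study of the fibres rests on the link between $r|s$-forms and integral geometry found by Voronov and Zorich~\cite{vz,git}. The integral over a sphere used below is a homogeneous variant of the transform of Baranov and Schwarz~\cite{bs}. The description of $1|1$-forms as closed $1$-forms is due to Ekanayaka and Shemyakova~\cite{es}. The arguments with homotheties are standard for natural operators~\cite{kms}.)

The facts that we take from \cite{dual,cartan} are collected in \S1. In \S2, which is preparatory, we determine the fibres and the equivariant maps between them. Linear operators are classified in \S3 and multilinear operations in \S4.

\section{Stable forms and their Cartan calculus.}

Let $M=M^{n|m}$ be a connected supermanifold with $m\ge1$ and local coordinates $x^A=(x^a,\xi^\mu)$. A {\it straight $r|s$-form\/}, $r\ge0$, is a function $L(x,\dot x)$ of a point, $r$ even and $s$ odd tangent vectors. It must be smooth wherever the odd-odd block of $\dot x$ has rank $s$ (so forms with poles are excluded), and it must satisfy
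\begin{gather}
L(x,h\dot x)=\Ber' h\cdot L(x,\dot x),\qquad h\in\GL(r|s),\label{cov}\\
\frac{\partial^2L}{\partial\dot x_F^A\,\partial\dot x_G^B}
+(-1)^{\tilde F\tilde G+\tilde B(\tilde F+\tilde G)}
\frac{\partial^2L}{\partial\dot x_G^A\,\partial\dot x_F^B}=0.\label{fund}
\end{gather}
Here $\Ber'h=\Ber h$ for the {\it first kind\/} and $\Ber'h=\Ber h\cdot\sign\det h_{11}$ for the {\it second kind}. A {\it dual form\/} of codegree $p|q$ is a function of $p$ even and $q$ odd covectors subject to the same conditions, with values in volume elements twisted by an orientation sheaf.

We write $d$ for the differential $\bar d$ of~\cite{dual} and use the sign convention in which it is odd. Vectors, covectors and forms may have coefficients in an auxiliary Grassmann algebra. Coordinate-free formulas are written for even arguments, and the general case follows by the sign rule.

\begin{theorem}[Voronov~\cite{dual,cartan}]\label{vor}
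For each kind and each $0\le s\le m$ there is a complex of stable $r|s$-forms, $r\in\mathbb Z$, with the following properties.

{\em (a)} For $r\ge0$ stable forms are naturally identified with straight forms, and for $r\le n$ with dual forms of codegree $n-r\,|\,m-s$.

{\em (b)} Covectors $\alpha$ and vectors $v$ define natural fibrewise operators $e(\alpha)$ and $\iota(v)$ of degrees $1|0$ and $-1|0$. Up to sign, $\iota(v)$ substitutes $v$ into a straight form with $r\ge1$, and $e(\alpha)$ substitutes $\alpha$ into a dual form with $r\le n-1$. The operators $z^A=e(dx^A)$ and $\iota_A=\iota(\partial/\partial x^A)$ obey the same relations as $z^A$ and $\partial/\partial z^A$ for variables $z^A$ of parity $\tilde A+1$.

{\em (c)} The differential and the Lie derivative are
\begin{equation}\label{cartan}
d=z^A\frac{\partial}{\partial x^A},\qquad \Lie_X=[d,\iota(X)].
\end{equation}
\end{theorem}

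In~\cite{cartan} the identities are written for the first kind and with $d$ even. They are local in the arguments of a form, so they hold for the second kind as well. For the passage between the two sign conventions see~\cite{dm}.

In a chart, a stable form is a smooth function of $x$ with values in the Fr\'echet space of constant forms on $V=\R^{n|m}$. By~(\ref{cartan}), $\gl(V)$ acts on this space by the operators $\pm z^A\iota_B$. The generator of homotheties $z^A\iota_A$ acts on constant $r|s$-forms as the number $k=r-s$, which we call the {\it weight}.

Put $\theta^a=z^a$, $y^\mu=z^\mu$, $\partial_\mu=\iota_\mu$, and let $N$ be the space of constant forms of a given kind and a given $s$ that are annihilated by all $\iota_a$. The $\theta^a$ and $\iota_a$ generate the algebra of all endomorphisms of the Grassmann algebra $\Lambda[\theta]$. Hence the space of constant forms of weight $k$ is
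\begin{equation}\label{fibre}
\F^k(N)=\bigoplus_{j=0}^n\Lambda^j[\theta]\otimes N^{k-j}.
\end{equation}
The $y^\mu$ and $\partial_\mu$ generate a graded Weyl algebra $W=\bigoplus W_j$, which acts on $N$.

\begin{definition}\em
A {\it module\/} is a graded $W$-module $N$ such that $y^\mu\partial_\mu=k$ on $N^k$.
\end{definition}

Then $\partial_\mu y^\mu=k+m$ on $N^k$, so that
\begin{equation}\label{gen}
N^k=\sum y^\mu N^{k-1}\quad(k\ne0),\qquad
N^k=\sum\partial_\mu N^{k+1}\quad(k\ne-m).
\end{equation}
We say that $N$ is {\it separated by the degree $c$\/} if $u\in N^k$ and $W_{c-k}u=0$ imply $u=0$.

\begin{proposition}\label{odd}
Let $N$ be the module of stable $\cdot|s$-forms and let $p\ge0$. Then $N^{-s+p}$ is the space of straight $p|s$-forms on $\R^{0|m}$, and $N^{-s-p}$ is the space of dual forms of codegree $p\,|\,m-s$ on $\R^{0|m}$. The module $N$ is separated by the degree $-s$, and $\GL(n)$ acts on it trivially.
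\end{proposition}
\pf The operator $\theta^a\iota_a$ generates the dilations of the even coordinates, and $N$ is its kernel. A straight form is invariant under these dilations iff it does not depend on the components $\dot x^a_F$. Multiplication by $\theta^1\cdots\theta^n$ identifies $N$ with the eigenspace $\theta^a\iota_a=n$. The volume element has this eigenvalue, so a dual form lies in the eigenspace iff it does not depend on the components with the indices $a$. Separation follows, because $\partial_\mu$ and $y^\mu$ act by substitution on straight and dual forms, respectively. The group $\GL(n)$ commutes with $W$ and is trivial on $N^{-s}$, hence on $N$.\qed

For $s=0$ one has the naive differential forms, and $N=P:=\R[y]$. For $s=m$ one has the integral forms, and $N=\Delta:=\R[\partial]\,\delta(y)$, where $\delta(y)$ has degree $-m$ and stands for the $0|m$-form $|\det\dot x|^{-1}$ on $\R^{0|m}$ (see~\cite{git,dual}). In these two cases the kinds differ at most by the orientation sheaf of the odd tangent bundle $TM_1$, and we count them as the second kind. We write $\Om rs$ for stable forms of the second kind and $\OI rs$, $0<s<m$, for those of the first kind.

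\section{Forms at a point.}

For $\e\in\mathbb Z/2$ let $C^k_\e$ be the space of smooth functions on $\R^m\setminus0$ that are positively homogeneous of degree $k$ and satisfy $f(-y)=(-1)^{k+\e}f(y)$. Then $C_\e=\bigoplus C_\e^k$ is a module, and $P\subset C_0$. Introduce the modules
\begin{gather*}
H_1=C_1,\qquad H_0=(C_0\oplus P\log|y|)/P,\\
H'=(C_0\oplus P\arg y)/P\qquad(m=2).
\end{gather*}
For $m\ge2$ each of them is separated by any negative degree, because a function whose derivatives of some order all vanish is a polynomial. We regard $H'$ as having $\e=0$.

The coefficient of $\log|y|$ or $\arg y$ is a homomorphism $\lambda$ of $H_0$ or $H'$ onto $P$. If $\e\equiv m$, there is also a homomorphism $\res$ onto $\Delta$. It vanishes in degrees $k>-m$, and in degrees $k\le-m$ it is given by
$$
\langle\res f,\psi\rangle=\int_{S^{m-1}}f\psi,\qquad\psi\in P^{-m-k}.
$$
It commutes with $W$ because $\int_{S^{m-1}}\partial_\mu g=0$ for $g$ homogeneous of degree $1-m$. Both maps are $\GL(m)$-equivariant, except that $\lambda$ on $H'$ changes sign with the orientation. For $m\ge2$ we have
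\begin{equation}\label{div}
C_m^{-m}\cap\ker\res=\sum\partial_\mu C_m^{1-m}.
\end{equation}
Indeed, an even function on the sphere with mean zero is the spherical Laplacian of an even function $h$, and its extension of degree $-m$ is then the Laplacian of $|y|^{2-m}h$.

\begin{lemma}\label{ext}
Let $N$ and $N'$ be separated by a degree $c$ with $-m<c<0$. Any isomorphism of $\gl(m)$-modules $\varphi:N^c\to N'^c$ extends to an isomorphism between submodules of $N$ and $N'$ that contain all components of degrees $-m<k<0$. Elements $u,u'$ of degree $0$ correspond to each other iff all $\partial_\mu u,\partial_\mu u'$ do. Elements of degree $-m$ correspond iff all $y^\mu u,y^\mu u'$ do.
\end{lemma}
\pf Put
$$
\Gamma^k=\{(u,u')\in N^k\oplus N'^k:\ \varphi(bu)=bu'\text{ for all }b\in W_{c-k}\}.
$$
This defines a submodule. By separation it is the graph of a bijection between submodules. Since $W_0$ is generated by the $y^\mu\partial_\nu$, the component $\Gamma^c$ is the graph of $\varphi$. The components with $-m<k<0$ are reached from the degree $c$ by~(\ref{gen}). The last assertions hold because $W_j\subset\sum W\partial_\mu$ for $j<0$ and $W_j\subset\sum Wy^\mu$ for $j>0$.\qed

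By~(\ref{gen}), a submodule that contains the components with $-m<k<0$ is determined by its components of degrees $0$ and $-m$.

We need the range theorem for the Radon transform on real projective space~\cite{ggg,grin}: {\it for $0<s<m$ the map
\begin{equation}\label{radon}
f\longmapsto L(w)=\int_{S^{s-1}}f(\tau w)\,d\tau
\end{equation}
is a bijection of $C_s^{-s}$ onto the space of smooth functions of a real $s\times m$ matrix $w$ of rank $s$ that satisfy $L(hw)=|\det h|^{-1}L(w)$ and John's equations $\partial^2L/\partial w_\alpha^\mu\partial w_\beta^\nu=\partial^2L/\partial w_\beta^\mu\partial w_\alpha^\nu$.}

\begin{proposition}\label{model}
Let $0<s<m$. For the second kind, $N\cong H_s$. For the first kind,
$$
N\cong\begin{cases}
H', & m=2,\\
\ker\lambda\subset H_0, & m\ge3,\ s=1,\\
\ker\res\subset H_m, & m\ge3,\ s=m-1,\\
0, & 2\le s\le m-2.
\end{cases}
$$
These isomorphisms are topological. They commute with $\GL(m)$ for the second kind and with $\GL^+(m)$ for the first kind.
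\end{proposition}
\pf {\it Degree $-s$.} For the second kind, the range theorem gives an isomorphism $\varphi:N^{-s}\to C_s^{-s}$. Consider the first kind. If $s=1$, then $N^{-1}=C_0^{-1}$ by definition. If $s=m-1\ge2$, then $N^{-s}$ consists of dual forms $g(\eta)$, which are odd functions of degree $-1$ and transform as densities in $\eta$. The Fourier transform maps them bijectively onto the odd functions of degree $1-m$ \cite[\S7.1]{horm}, that is, onto $C_m^{1-m}$. This is $\varphi$.

Let $2\le s\le m-2$, still for the first kind. If $N^{-s}\ne0$, its complexification contains an irreducible $\SO(m)$-module $U$, of highest weight $(l_1,l_2,\dots)$. The generators $L_{\mu\nu}=y^\mu\partial_\nu-y^\nu\partial_\mu$ satisfy $L_{12}L_{34}-L_{13}L_{24}+L_{14}L_{23}=0$ in $W$. This Casimir element of $\mathfrak{so}(4)$ acts on the highest vector by $\pm(l_1+1)l_2$. So $l_2=0$, and $U$ is isomorphic to a space of harmonic polynomials. Evaluation at $w=(1_s,0)$ is a nonzero functional on $U$. It is invariant under $\SO(s)\times\SO(m-s)$ and changes sign under $\operatorname{diag}(-1,1,\dots,1,-1)$. This is impossible, because an invariant polynomial depends only on the lengths of the projections to $\R^s$ and $\R^{m-s}$. Thus $N^{-s}=0$, and $N=0$ by separation.

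In the remaining cases we apply Lemma~\ref{ext} to $\varphi$ and to the module $H=H_\e$ or $H'$ named in the statement. Two degrees have to be examined. We use the following remark. If $p\ge2$ and $L_\mu$ are straight $(p-1|s)$-forms on $\R^{0|m}$ with $\partial_\mu L_\nu=\partial_\nu L_\mu$, then $L_\mu=\partial_\mu L$ for a unique $p|s$-form $L$. Indeed, $L=\pm v_1^\mu L_\mu(v_2,\dots,v_p|w)$ is multilinear and skew-symmetric in the even vectors $v_i$, and it is a form in the other arguments when any one $v_i$ is fixed. It is covariant under $\GL(p)\times\GL(s)$. Each remaining infinitesimal condition in (\ref{cov}), (\ref{fund}) involves at most one even vector, so it can be checked with another one fixed. The same remark applies to dual forms and the operators $y^\mu$.

{\it Degree $0$.} Let $s\ge2$. By the remark, $N^0$ is the space of families $u_\mu\in N^{-1}$ with $\partial_\mu u_\nu=\partial_\nu u_\mu$. The same is true for $H$, since $\R^m\setminus0$ is simply connected and a primitive of such a family is a homogeneous function plus a multiple of $\log|y|$. So $N^0$ corresponds to $H^0$.

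Let $s=1$. For $L=v^\mu L_\mu(w)$ the conditions (\ref{cov}), (\ref{fund}) say that $L_\mu\in N^{-1}$, the form $L_\mu dw^\mu$ is closed, and $w^\mu L_\mu=0$. We obtain the closed $1$-forms on $S^{m-1}$ that are odd (second kind) or even (first kind) under the antipodal map. The odd ones are the differentials of the elements of $H_1^0$; for $m=2$ their period vanishes because the antipodal map is a rotation. The even ones are the differentials of the elements of $C_0^0/\R$ for $m\ge3$, and of $H'^0$ for $m=2$.

{\it Degree $-m$.} For $m\ge3$ the map $f\mapsto(y^\mu f)$ identifies $H^{-m}$ with the families $u^\mu$ in $H^{1-m}\cong N^{1-m}$ such that
\begin{equation}\label{fam}
y^\mu u^\nu=y^\nu u^\mu.
\end{equation}
If $m-s\ge2$, the remark shows that this is also $N^{-m}$.

Let $s=m-1$. As in the case $s=1$ above, $N^{-m}$ is the space of families of dual forms $u^\mu(\eta)\in N^{1-m}$ for which $u^\mu d\eta_\mu$ is closed and $\eta_\mu u^\mu=0$. On these dual forms $\partial_\kappa y^\nu$ acts as $-\eta_\kappa\partial/\partial\eta_\nu$. By separation, (\ref{fam}) is therefore equivalent to the closedness of $u^\mu d\eta_\mu$. This form is invariant under dilations, so its closedness makes $\eta_\mu u^\mu$ constant. Suppose $m\ge3$. For the second kind the constant is an odd function and vanishes, so $N^{-m}$ corresponds to $H^{-m}$. For the first kind it does not vanish on $d\log|\eta|$. So $N^{-m}$ corresponds to a hyperplane in $H^{-m}$. This hyperplane contains $\sum\partial_\mu H^{1-m}$, and by~(\ref{div}) it is $\ker\res$.

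For $m=2$ the isomorphism of \cite[Theorem~3.1]{dual} takes the straight form $L(w)$ to the dual form $L(-\eta_2,\eta_1)$. Thus $\eta_\mu u^\mu=0$ means that $u^\mu=y^\mu f$ with $f\in C_\e^{-2}$, and closedness is then automatic. So $N^{-2}$ corresponds to $H^{-2}$.

This gives the stated isomorphisms. Their graphs $\Gamma$ are closed and invariant, whence continuity and equivariance.\qed

\begin{example}\label{hilb}\em
Let $m=2$. The space $H'^{-1}$ consists of the odd functions on the circle. The Hilbert transform $J:e^{\mathrm il\vartheta}\mapsto\mathrm i\sign(l)e^{\mathrm il\vartheta}$ commutes with $\GL^+(2)$ on it, since the two Hardy subspaces are invariant. By Lemma~\ref{ext}, $J$ extends to the submodule $K$ generated by $H'^{-1}$. Comparing the degrees $0$ and $-2$, we find $K=\ker\lambda\cap\ker\res$. The extension is continuous and equivariant, and $J^2=-1$.
\end{example}

From now on $N$ and $N'$ denote $P$, $\Delta$ or modules from Proposition~\ref{model}. We call a map $\F^k(N)\to\F^k(N')$ {\it standard\/} if it is the identity, or an inclusion inside one $\F^k(H_\e)$, or is induced by $\lambda$ or $\res$.

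\begin{proposition}\label{hom}
Every nonzero linear map $\Phi:\F^k(N)\to\F^k(N')$ that commutes with $\gl(V)$ is a multiple of a standard map. The only exception is $n=0$, $N=N'=H'$, $k=-1$, where $\Phi=a+bJ$. Continuity is not assumed.
\end{proposition}
\pf Enlarging $N'$, we may assume that it is one of $P,\Delta,H_0,H_1,H'$. Let $\pi:N\to N'$ be the inclusion, $\lambda$ or $\res$, and let $\pi=0$ if none of these is defined. We have to show that $\Phi$ is a multiple of $\pi$.

First consider a $\gl(m)$-map $\varphi:N^c\to N'^c$. For $m=1$ there is nothing to prove, so let $m\ge2$ and complexify. As $\SO(m)$-modules, our spaces are isomorphic to closed subspaces of $C^\infty(S^{m-1})$. If $Q$ is the Casimir operator and $\gamma$ a number, each of them is the direct sum of the kernel and the image of $Q-\gamma$. So $\varphi$ commutes with the spectral projections of $Q$. These have finite rank and separate points. Hence $\varphi$ is determined by its values on highest vectors.

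Put $\zeta=y^1+\mathrm iy^2$. The highest vectors in $H_\e^c$ or $H'^c$ are
$$
u_l=\zeta^l|y|^{c-l},\qquad l\equiv c+\e\pmod2,
$$
where the right-hand side is to be multiplied by $\log|y|$ or $\arg y$ whenever it is a polynomial. Here $l\ge0$ for $m\ge3$, and $l\in\mathbb Z$ for $m=2$. The map $\lambda$ takes the $u_l$ with $|l|\le c$, and $\res$ those with $|l|\le-m-c$, to the highest vectors of $P^c$ and $\Delta^c$, which we also denote by $u_l$. The other $u_l$ lie in the kernels. Thus $\varphi u_l=a_lu_l$ for the indices $l$ common to $N^c$ and $N'^c$, and $\varphi u_l=0$ for the others. The common indices form a progression of step $2$ without gaps.

The operator $X=\zeta(\partial_1+\mathrm i\partial_2)$ satisfies $X\zeta=0$, $X\log|y|=\zeta^2|y|^{-2}$ and $X\arg y=\mathrm i\zeta^2|y|^{-2}$. Therefore, for $l\ge-1$,
$$
Xu_l=\gamma_lu_{l+2},
$$
where $\gamma_l$ is $1$ or $\mathrm i$ if $l=c\ge0$, and $\gamma_l=c-l$ otherwise. So $\gamma_l\ne0$ unless $l=c=-1$. For $m=2$ we also have the conjugate relations $\bar Xu_{-l}=\bar\gamma_lu_{-l-2}$.

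If $N^c$ is finite-dimensional and $N'^c$ is not, then $\varphi=0$, because $X$ and $\bar X$ are nilpotent on $N^c$. In all other cases $\pi u_l=u_l$ for the common indices, and the relations give $a_l=a_{l+2}$. So $\varphi$ is a multiple of $\pi$. The one exception is $H'^{-1}$, where the constants for $l>0$ and $l<0$ are independent and $\varphi=a+bJ$.

Now let $n\ge1$. The $\gl(n)$-modules $\Lambda^j[\theta]$ are absolutely irreducible and pairwise non-isomorphic. So $\Phi$ is a sum of $\gl(m)$-maps $\varphi_c:N^c\to N'^c$ for $k-n\le c\le k$. Since $\Phi$ commutes with $y^\mu\iota_a$ and $\theta^a\partial_\mu$, these maps commute with $y^\mu$ and $\partial_\mu$ within this range. By~(\ref{gen}), for $H'$ the map $\varphi_{-1}$ is determined by either of its neighbours, so $J$ does not occur. Thus $\varphi_c=b_c\pi$. The degrees in which $\pi\ne0$ form an interval. If it contains $c$ and $c+1$, then $c+m\ne0$ or $c+1\ne0$, so some $y^\mu\pi$ is nonzero on $N^c$ or some $\partial_\mu\pi$ is nonzero on $N^{c+1}$. Hence $b_c=b_{c+1}$.\qed

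\section{Invariant operators.}

\begin{definition}\em
An {\it invariant operator\/} is a linear map $T$ from the compactly supported stable forms on $M$ of some degree and kind to the stable forms of some degree and kind, such that $[T,\Lie_X]=0$ for all vector fields $X$.
\end{definition}

When the first kind is involved, we suppose that $TM_1$ is oriented (but see the Remark at the end of this section).

A homomorphism of modules acts on the spaces~(\ref{fibre}) and commutes with all $z^A$ and $\iota_A$, hence with $\gl(V)$. If it is continuous and equivariant, it commutes with the whole structure supergroup. It then defines a map of forms on $M$, which commutes with $d$ and $\Lie_X$ by~(\ref{cartan}). So the standard maps define invariant operators. We call them {\it elementary\/} and denote them by $\B$. They preserve the weight. For the second kind they are the identity maps and
\begin{equation}\label{B}
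\B:\Om{k+s}{s}\to\Om{k+t}{t},\qquad 0<s<m,\quad 0\le t\le m,\quad t\equiv s\pmod2.
\end{equation}
This map is an isomorphism for $0<t<m$, is $\lambda$ for $t=0$, and is $\res$ for $t=m$. The first kind adds
\begin{align*}
&\B:\OI{k+1}{1}\to\Om{k+t}{t}, && 0<t\le m,\quad t\equiv0\pmod2,\\
&\B:\OI{k+m-1}{m-1}\to\Om{k+t}{t}, && 0\le t<m,\quad t\equiv m\pmod2.
\end{align*}
For $0<t<m$ these two maps are bijective exactly when $k<0$ and $k>n-m$, respectively. Their inverses in these weights, and the resulting maps between $\OI\cdot1$ and $\OI\cdot{m-1}$, complete the list of elementary operators.

For $m=2$ the operator $J$ of Example~\ref{hilb} acts on the subcomplex $\ker\lambda\cap\ker\res$ of $\OI\cdot1$. If $n-1\le r\le0$, then $d$ maps $\OI r1$ into this subcomplex, because naive forms have weight at least $0$ and integral forms have weight at most $n-2$. We obtain the invariant operators
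\begin{equation}\label{exc}
Jd:\OI r1\to\OI{r+1}1,\qquad m=2,\quad(n,r)=(0,-1),\ (0,0),\ (1,0).
\end{equation}
They are not multiples of $d$, since $J^2=-1$ and $d\ne0$.

\begin{theorem}\label{main}
Every invariant operator on $M^{n|m}$ is a linear combination of the following ones:

{\em (a)} the elementary operators $\B$;

{\em (b)} the compositions $d\B$ and $\B d$;

{\em (c)} the operators $\omega\mapsto\int_M\B\omega$ with values in constant functions, where $\B$ takes values in $\Om nm$ and $M$ is $(-|-)$-oriented, that is, $\sign\Ber TM$ is trivialized;

{\em (d)} the three operators~(\ref{exc}), and $J:\OI01\to\OI01$ in dimension $0|2$.

\noindent In particular, an invariant operator from $r|s$-forms to $(r+1|s)$-forms of the same kind is a multiple of $d$, except in the three cases~(\ref{exc}).
\end{theorem}
{\sc Proof of Theorem~\ref{main}. }We may assume that $T$ is even or odd. Let its source and target have the fibres $\F^k(N)$ and $\F^{k+j}(N')$. In the next three lemmas we suppose that the target is not the space of functions $\Om00$. Then its fibre has no nonzero $\gl(V)$-invariant vector, by Proposition~\ref{hom} applied to $\F^0(P)=\R$.

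\begin{lemma}\label{local}
$T$ is local. It vanishes if $j<0$. For $j\ge0$, in any chart it is a homogeneous differential operator of order $j$ with constant coefficients.
\end{lemma}
\pf If $X$ is supported outside the support of $\omega$, then $\Lie_XT\omega=0$. So outside this support $T\omega$ is locally a constant $\gl(V)$-invariant form, that is, zero. Thus $T$ acts on germs.

Take a point of a chart as the origin, and let $E=x^A\partial/\partial x^A$ act on the coefficients of forms. Commutation with the Lie derivative along $E$ shows that $T(E-j)\beta$ vanishes at the origin for any germ $\beta$. The image of $E-j$ contains the homogeneous polynomials of degree other than $j$. It also contains every germ $\omega$ without Taylor terms of degree $\le j$: take $\beta=\int_0^1t^{-j-1}\omega(tx)\,dt$. So the value of $T\omega$ at a point is a linear function of the Taylor term of degree $j$ of $\omega$ at that point.

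Now $T$ commutes with the $\partial/\partial x^A$, and a form is determined by the values of its derivatives at all points. Hence $T=0$ for $j<0$. For $j\ge0$ it annihilates polynomials of degree less than $j$ and takes those of degree $j$ to constants. So the linear function above is the same at all points. Applying it to the derivatives of $\omega$, we get the assertion.\qed

For $j=0$ the operator $T$ is described in a chart by Proposition~\ref{hom}. For $j\ge1$ define its symbol by $T(e^{\langle x,p\rangle}u)=e^{\langle x,p\rangle}\sigma(p)u$, where $u$ is a constant form. The symbol is a $\gl(V)$-equivariant homogeneous polynomial of degree $j$ in the covector $p$.

\begin{lemma}\label{symb}
If $j\ge2$, then $T=0$. If $j=1$, then in a chart $T=d\Phi$ or $T=\Psi d$ with $\gl(V)$-maps $\Phi,\Psi$, unless $k=n-m=-1$.
\end{lemma}
\pf Take $X=e^{\langle x,q-p\rangle}v$ with a constant vector $v$. By~(\ref{cartan}),
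$$
\Lie_X(e^{\langle x,p\rangle}u)=e^{\langle x,q\rangle}\bigl(e(q)\iota(v)+\iota(v)e(p)\bigr)u.
$$
So invariance gives
\begin{equation}\label{key}
\sigma(q)\bigl(e(q)\iota(v)+\iota(v)e(p)\bigr)=\bigl(e(q)\iota(v)+\iota(v)e(p)\bigr)\sigma(p).
\end{equation}
The four terms have the bidegrees $(j+1,0)$, $(j,1)$, $(1,j)$, $(0,j+1)$ in $(q,p)$. For $j\ge2$ these are distinct, so $e(q)\iota(v)\sigma(p)=0$. The values of $\sigma$ are then $\gl(V)$-invariant, and $\sigma=0$.

For $j=1$ we obtain the trilinear identity
$$
\sigma(q)\iota(v)e(p)=e(q)\iota(v)\sigma(p).
$$
Contract it first in $v,p$ and then in $q,v$. On forms of weight $c$, the contraction of $e(p)\iota(v)$ is $c$, and that of $\iota(v)e(p)=\langle v,p\rangle-e(p)\iota(v)$ is $n-m-c$. Hence
$$
(n-m-k)\,\sigma(q)=e(q)\Phi,\qquad \Psi e(p)=(k+1)\,\sigma(p),
$$
where $\Phi$ and $\Psi$ are the contractions of $\iota(v)\sigma(p)$ and $\sigma(q)\iota(v)$. They commute with $\gl(V)$. Since $e(p)$ is the symbol of $d$, the lemma follows.\qed

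By Proposition~\ref{hom}, the operators $d\Phi$ and $\Psi d$ are combinations of those in (b) and~(\ref{exc}).

\begin{lemma}\label{reson}
If $j=1$ and $k=n-m=-1$, then in a chart $T$ is again a combination of the operators in {\em (b)} and~(\ref{exc}).
\end{lemma}
\pf The target has weight $0$. Since $\F^0(\Delta)=0$ and functions are excluded, $N'$ is one of the modules of Proposition~\ref{model}. So $m\ge2$ and $n\ge1$. Write $T=\sigma^A\partial/\partial x^A$. Commutation with $\gl(n)\oplus\gl(m)$ gives
$$
\sigma^a(\alpha\otimes u)=\theta^a\alpha\otimes\varphi_cu,\qquad u\in N^c,\quad -m<c<0,
$$
with $\gl(m)$-maps $\varphi_c$, and $\sigma^a=0$ on $\Lambda^n[\theta]\otimes N^{-m}$. Commutation with the fields $x^b\partial/\partial\xi^\mu$ and $\xi^\mu\partial/\partial x^1$ gives
$$
[\sigma^a,\theta^b\partial_\mu]=0,\qquad\sigma^\mu=\pm[\sigma^1,y^\mu\iota_1],
$$
where the index $1$ refers to the even coordinate $x^1$. The first relation says that $\varphi_{c-1}\partial_\mu=\partial_\mu\varphi_c$ whenever both maps are defined. By~(\ref{gen}), $\varphi_{-1}$ determines all $\varphi_c$, and by the second relation it determines $T$.

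By Proposition~\ref{hom} with $n=0$, the map $\varphi_{-1}$ vanishes unless $N$ and $N'$ lie in the same $H_\e$ or both equal $H'$. In the first case it is a scalar. The scalars are realized by multiples of $d\B$ or $\B d$: an elementary operator from $N$ to $N'$ exists in weight $-1$ if $N'\ne\ker\res$, and in weight $0>n-m$ if $N'=\ker\res$. In the second case $\varphi_{-1}=a+bJ$ is realized by $ad+bJd$.\qed

Thus, if the target is not $\Om00$, in each chart $T$ is a combination of the operators (a), (b), (d). These are defined on all of $M$ and have the same constant coefficients in all charts. As $M$ is connected, one combination serves everywhere.

It remains to consider an operator $T$ with values in functions. What we have proved applies to $dT$. So $dT$ is zero, or $a\B$ (if $k=1$), or $a\,d\B$ (if $k=0$); here $\B$ is the identity or $\lambda$. If $dT=a\B$, then $a\,d\B=0$, and so $a\B=0$, because multiplication by $y^\mu$ is injective on naive forms. Subtracting a multiple of $\B$ from $T$ if $k=0$, we may assume that $dT=0$. Then $T$ is a linear functional that vanishes on all Lie derivatives.

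In a chart isomorphic to $\R^{n|m}$, a compactly supported vector function with zero Berezin integral is a sum of partial derivatives of compactly supported functions. So there $T\omega=\beta(\int\omega\,Dx)$, where $\beta$ is a linear functional on $\F^k(N)$. Invariance under linear vector fields says that $\beta$ is a $\gl(V)$-map to the line of volume elements $\F^{n-m}(\Delta)$. By Proposition~\ref{hom}, $T\omega=a\int\B\omega$ in this chart. The constants $a$ of overlapping charts differ by the sign of the Berezinian of the transition map. So either they all vanish, or their signs define a $(-|-)$-orientation and $T$ is a multiple of an operator~(c).

\smallskip\noindent{\sc End of the Proof of Theorem~\ref{main}.}

\medskip
{\sc Remark. }Orientations enter the proof only when charts are glued. If $TM_1$ is not orientable, the invariant operators are given by the same local formulas. Those that can be made independent of the local orientation of $TM_1$ are the ones that exist on $M$.

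\section{Multilinear operations.}

In this section all forms are of the second kind and $M$ varies over supermanifolds of all dimensions. We put $\Om rs(M)=0$ if $s>m$. As in~\cite{dual}, a map is {\it proper\/} if it is injective on the odd tangent spaces. Maps may depend on odd parameters.

Let $C_\e^k(M)$ and $H_\e^k(M)$ be the spaces of sections of the bundles with the fibres $\F^k(C_\e)$ and $\F^k(H_\e)$. The first consists of homogeneous functions $f(x,dx)$ defined for $d\xi\ne0$. In $H_0^k(M)$ a logarithmic term is allowed and naive forms are factored out. Both have pull-backs along proper maps. The map $\lambda$ commutes with them, since it is obtained by applying $z^A\iota_A-k$ to a representative. For $s>0$ define
$$
R_s:H^k_s(M)\to\Om{k+s}s(M)
$$
to be the isomorphism of Proposition~\ref{model} if $s<m$, the map $\res$ if $s=m$, and zero if $s>m$. For $r=k+s\ge0$,
\begin{equation}\label{R}
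(R_sf)(v_1,\dots,v_r|w)=\pm\int_{S^{s-1}}\bigl(\iota(v_r)\cdots\iota(v_1)f\bigr)(\tau w)\,d\tau.
\end{equation}
Indeed, $R_s$ commutes with substitutions, so we may take $r=0$. Both sides are equivariant under $\GL(V)$, which is transitive on the frames $w$, so we may take $w^a=0$. The terms of $f$ that contain some $\theta^a$ then contribute zero to both sides, having positive degree with respect to even dilations. For the other terms (\ref{R}) is the definition.

By~(\ref{R}), $R_s$ commutes with the pull-backs of straight forms. For $r<0$ we define pull-backs by this property. This is consistent, because $R_sf=0$ iff $R_s(dt_1\cdots dt_qf)=0$ on $M\times\R^q$.

\begin{definition}\em
A {\it natural operation\/} is a family of multilinear maps
\begin{equation}\label{op}
T:\Om{r_1}{s_1}(M)\times\dots\times\Om{r_l}{s_l}(M)\to\Om rs(M)
\end{equation}
that commutes with the pull-backs along all proper maps.
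\end{definition}

We suppose that $r_i\ge0$ whenever $s_i=0$, and that $s>0$. (A naive form is determined by its pull-backs to ordinary manifolds. So for $s=0$ a nonzero operation requires all $s_i=0$, and then the proof below gives just the products of the $\omega_i$ and $d\omega_i$.) Put
$$
k_i=r_i-s_i,\qquad j=r-s-\sum k_i.
$$
Call the index $i$ {\it naive\/} if $s_i=0$, {\it logarithmic\/} if $s_i$ is even and positive and $k_i\ge0$, and {\it homogeneous\/} otherwise. When $m$ exceeds all $s_i$, write the arguments as $\omega_i=R_{s_i}f_i$, with $f_i=\omega_i$ for naive $i$. For homogeneous $i$, $f_i$ is a function. For logarithmic $i$ it is defined only modulo naive forms.

If there are homogeneous indices, the set of all of them is called {\it basic}. If there are none, the {\it basic\/} sets are the sets $\{i\}$ with $i$ logarithmic. Suppose that $s\equiv\sum s_i\pmod2$. For a basic set $S$ put $g_i=\lambda f_i$ if $i$ is logarithmic and $i\notin S$, and $g_i=f_i$ otherwise. For a set $I$ of $j$ indices put
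\begin{equation}\label{mono}
T_{S,I}(\omega_1,\dots,\omega_l)=R_s\Bigl(\prod_{i\in I}dg_i\prod_{i\notin I}g_i\Bigr).
\end{equation}
The product is well defined in $H_s(M)$, since an ambiguous factor is multiplied only by naive forms.

\begin{definition}\em
A basic set $S$ is {\it admissible\/} if every index $i$ satisfies one of the following conditions: (1) $s_i<s$; (2) $s_i=s$ and $S=\{i\}$; (3) $s_i=s=1$ and $r_i\le0$.
\end{definition}

For admissible $S$, formula~(\ref{mono}) defines a natural operation on all supermanifolds. Only the case $m=s=s_i$ needs a comment. Under (2), the result is the product of $\omega_i$ or $d\omega_i$ with naive forms. Under (3), $f_i$ is still determined by $\omega_i$, because for $m=1$ the map $\res$ is bijective in negative degrees.

\begin{theorem}\label{multi}
If $s\not\equiv\sum s_i\pmod2$, every natural operation~(\ref{op}) is zero. Otherwise the $T_{S,I}$, with $S$ admissible and $|I|=j$, form a basis of the space of natural operations.
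\end{theorem}
{\sc Proof of Theorem~\ref{multi}. }An operation is local, because it commutes with open embeddings. At first fix an odd dimension $m\ge3$ greater than $s$ and all $s_i$, and identify forms with the corresponding $f$. Let $N_i$ be $P$ or $H_{s_i}$.

Pull the arguments back to $M\times\R^l$. The form $T(t_1\omega_1,\dots,t_l\omega_l)$ is smooth and has degree one with respect to the dilations of each $t_i$. Hence
\begin{equation}\label{graph}
T(t_1\omega_1,\dots,t_l\omega_l)=\sum_I\prod_{i\in I}dt_i\prod_{i\notin I}t_i\cdot\Phi_I(\omega_1,\dots,\omega_l),
\end{equation}
where the $\Phi_I$ take values in forms on $M$. Pulling back to a graph, we may replace the $t_i$ by arbitrary functions on $M$. By Taylor's formula, the value of $T$ at a point depends only on the $1$-jets of the arguments. So $T$ is determined by the values of the $\Phi_I$ on constant forms on the spaces $\R^{n|m}$. These values are constant, by translation invariance, and are compatible with proper linear maps. Homotheties show that they vanish unless $|I|=j$.

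Fix such an $I$. Let $f_i\in N_i^{c_i}$ with $c_i\le k_i$, and let $\alpha_i$ be monomials in $\theta$ of degrees $k_i-c_i$. Then
$$
\Phi_I(\alpha_1f_1,\dots,\alpha_lf_l)=\alpha_1\cdots\alpha_l\,\varphi(f_1,\dots,f_l),\qquad\varphi(f)\in H_s^{c_1+\dots+c_l}.
$$
When each $\theta^a$ occurs in exactly one $\alpha_i$, this follows from the dilations of the $x^a$. The general case is a pull-back of that one. Apply $y^\mu\iota_a$, with $\theta^a$ occurring only in $\alpha_i$, and $\theta^b\partial_\mu$, with a new variable $\theta^b$. We get
\begin{equation}\label{rel}
\begin{aligned}
y^\mu\varphi(f_1,\dots,f_l)&=\varphi(\dots,y^\mu f_i,\dots)\qquad(c_i<k_i),\\
\partial_\mu\varphi(f_1,\dots,f_l)&=\sum_i\varphi(\dots,\partial_\mu f_i,\dots).
\end{aligned}
\end{equation}

\begin{lemma}\label{prod}
Let $\varphi$ be a multilinear map to $H_s$ that adds degrees and satisfies~(\ref{rel}), where each $f_i$ ranges over the components of degree at most $k_i$ of $C_{s_i}$ or, for even $s_i$, of $P$. Then $\varphi(f)=af_1\cdots f_l$ modulo $P$, with a constant $a$. If $\varphi\ne0$, then $s\equiv\sum s_i\pmod2$.
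\end{lemma}
\pf By the first relation, arguments from $P$ can be taken out as factors, so we set them equal to $1$. If no others remain, $\varphi(1,\dots,1)$ has zero gradient and vanishes. Otherwise suppose first that $\sum c_i<0$, so that $\varphi(f)$ is a function. If $f_i(y_0)=0$, Hadamard's lemma on projective space gives $f_i=\sum\ell_\nu h_\nu$, where the $\ell_\nu$ are linear forms vanishing at $y_0$ and $h_\nu\in C_{s_i}^{c_i-1}$. Then $\varphi(f)(y_0)=0$ by the first relation. Hence $\varphi(f)=a(y)f_1\cdots f_l$ with a smooth function $a$. The first relation shows that $a$ does not depend on the degrees $c_i$, and the second that it is constant. The condition on $s$ follows from the behaviour under $y\mapsto-y$. For $\sum c_i\ge0$ use induction and the second relation, since an element of $H_s$ is determined by its gradient.\qed

\begin{lemma}\label{log}
A map $\varphi$ on the modules $N_i$ that satisfies~(\ref{rel}) is a linear combination of the products $\varphi_S=g_1\cdots g_l$ with $S$ basic. It vanishes unless $s\equiv\sum s_i\pmod2$.
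\end{lemma}
\pf For a set $G$ of logarithmic indices, let $\varphi|_G$ be the restriction to $f_i\in\ker\lambda=C_0/P$ for $i\in G$. If $\varphi\ne0$, choose a maximal $G$ with $\varphi|_G\ne0$. Then $\varphi|_G$ depends on the other logarithmic arguments only through $\lambda f_i\in P$. By Lemma~\ref{prod}, the parity condition holds, and $\varphi|_G$ is $a\ne0$ times the product of these $\lambda f_i$ and the remaining $f_i$.

Let $S$ consist of $G$ and the homogeneous indices. It is not empty, since a product of polynomials is zero in $H_s$. If $i\in G$, the product must be a polynomial whenever $f_i=1$, since $1$ is zero in $H_0$. This forces $S=\{i\}$. So $S$ is basic. Subtracting $a\varphi_S$ annihilates $\varphi|_G$ and does not change $\varphi|_{G'}$ for $G'\not\subset G$. The collection of sets with nonzero restriction becomes smaller, and we conclude by induction.\qed

Thus in odd dimension $m$ we have $T=\sum a_{S,I}T_{S,I}$, the sum being over basic sets. To isolate a coefficient we use test arguments. Given $S$, take $f_i=|y|^{c_i}$ for $i\in S$, where $c_i\equiv s_i\pmod2$ and $c_i\le\min(k_i,-s)$. Take $f_i=\log|y|$ for the other logarithmic indices and $f_i=1$ for the naive ones. Multiply them by monomials $\alpha_i$ in disjoint groups of the $\theta^a$, with $n$ large enough. All $\varphi_{S'}$ with $S'\ne S$ vanish on these arguments, so the value of $\Phi_I$ is
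\begin{equation}\label{test}
a_{S,I}\,\alpha_1\cdots\alpha_l\prod_{i\in S}f_i.
\end{equation}
In particular, the $T_{S,I}$ are linearly independent. The restriction of forms from $\R^{n|m}$ to $\R^{n|m'}$, $m'<m$, is surjective, because homogeneous functions can be extended. It follows that the coefficients are the same for all large $m$, and that they determine $T$ in every odd dimension.

It remains to show that $a_{S,I}=0$ if some index $i$ violates all of (1)--(3). Restrict~(\ref{graph}) to $\R^{n|s}$. There the product in~(\ref{test}) has nonzero residue, as one sees by pairing it with a power of $|y|^2$. So it suffices to make the $i$th argument restrict to the zero form while keeping this residue nonzero.

If $s_i>s$, the argument restricts to zero automatically. The same holds if $s_i=s$ and $i\notin S$, since $\res$ vanishes in degree $0$. Otherwise $s_i=s$, and $S$ contains $i$ and another index $i'$. For $s\ge2$ multiply both $f_i$ and $f_{i'}$ by $Y|y|^{-q}$, where $Y\ne0$ is a homogeneous harmonic polynomial in $y^1,\dots,y^s$ of even degree $q>-c_i$. On $\R^s$ the residue of $f_i$ becomes zero, while the product remains non-negative and nonzero. For $s=1$ we have $k_i\ge0$, since (3) fails, and we take $f_i=y^1/|y|$ instead. Its residue on the line is zero, and that of the product is not.

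\smallskip\noindent{\sc End of the Proof of Theorem~\ref{multi}.}

\medskip
{\sc Remarks. }1. For $l=1$ the theorem says that the natural linear operations with $s>0$ are the multiples of $\B$ and $\B d$, where $\B$ is an operator~(\ref{B}) that does not lower the odd degree.

2. For odd $s_1$ and $s_2$ there is, up to a factor, exactly one natural product $\Om{r_1}{s_1}\times\Om{r_2}{s_2}\to\Om{r_1+r_2}{s_1+s_2}$, namely
$$
R_{s_1}f_1\wedge R_{s_2}f_2=R_{s_1+s_2}(f_1f_2).
$$
It satisfies the Leibniz rule. If instead $s_1>0$ is even and $r_1\ge s_1$, while $s_2$ is odd, every natural product depends on the first factor only through the naive form $\lambda f_1$.

3. On ordinary manifolds, all regular natural operations on forms of positive degree are polynomial~\cite{ns}. This fails for stable forms: on even $1|1$-forms, $R_1f\mapsto R_3(\sin f)$ is a natural map to $\Om33$. We do not classify non-polynomial operations here.

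\end{document}
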